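\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{construction}{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\tL}{\widetilde{\Lambda}}

\begin{document}
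\title[The Picard group of the stack of pointed Galois covers of $\PP^1$]{The Picard group of the stack of pointed Galois covers of the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the integral Picard group of the stack of $n$-pointed smooth abelian covers of the projective line, for every $n$, every branching datum of positive genus, and every field in which the degree is invertible. This extends a theorem of Landi on uniform cyclic covers and removes its unnecessary restrictions on the characteristic. In contrast with the uniform case, the torsion subgroup can grow with $n$. We then consider complex Galois covers with an arbitrary finite group $G$ and many branch points. For these we determine the Picard group up to one finite summand, which does not depend on $n$ and whose order involves only primes dividing $|G|$.
\end{abstract}

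\maketitle

\section{Introduction}
The computation of Picard groups of moduli stacks goes back to Mumford~\cite{Mum65}. For covers of the line, the basic result is due to Arsie and Vistoli~\cite{AV04}. It treats \emph{uniform} cyclic covers, that is, curves $y^r=f(x)$ with $f$ a squarefree binary form of degree $rd$. Other stacks of unpointed cyclic and abelian covers were studied in~\cite{PTT15}, \cite{Pag13} and~\cite{Kor16}.

Marked points were first added in the hyperelliptic case. Scavia~\cite{Sca20} found the rational Picard group, and Pernice~\cite{Per22} found the integral one for a single point. Landi~\cite[Theorem 1.1]{Lan23} then treated the stack $\cH_{r,g,n}$ of $n$-pointed uniform cyclic covers of genus $g\geq2$. In characteristic not dividing $2rd$, he obtained
\begin{equation}\label{eq:landi}
\Pic(\cH_{r,g,n})\simeq\ZZ^{\,n+(r-2)\binom n2}\oplus\ZZ/\gcd(2,d)\,r(rd-1)\ZZ.
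\end{equation}
We extend this theorem to all tame abelian covers and then, when there are many branch points, to all finite groups.

Let $M$ be a finite abelian group of order $r$, let $k$ be a field in which $r$ is invertible, and put $G=\Hom(M,\Gm)$. A \emph{branching datum} consists of nonzero homomorphisms $a_1,\dots,a_s\colon M\to\QQ/\ZZ$ with trivial common kernel, and positive integers $d_1,\dots,d_s$ with $\sum d_ia_i=0$. The $a_i$ need not be distinct, so the branch points may be partly or completely labelled. Let $\cH$ be the stack of smooth $G$-covers of curves of genus $0$ having, for each $i$, a set of $d_i$ branch points with inertia $a_i$; see Section~\ref{sec:abelian}. Let $\cH_n$ be the stack of such covers with $n$ disjoint sections of the covering curve. We always assume that this curve has positive genus, so that $b:=\sum d_i\geq3$.

Let $m_i$ be the order of $a_i$, and let $e_1,\dots,e_s$ be the standard basis of $\QQ^s$. Consider the lattices
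\[
\ZZ^s\subset\Lambda\subset\tL:=\bigoplus_i\tfrac1{m_i}\ZZ e_i,
\]
where $\Lambda/\ZZ^s\simeq M$ is the image of $(a_1,\dots,a_s)$. Put $|\lambda|=\sum d_i\lambda_i$. For a lattice $L\subset\QQ^s$ and $t\in\QQ$, put $L(t)=\{\lambda\in L:|\lambda|\in t\ZZ\}$. Set $\varepsilon=1$ if $k$ has characteristic $2$, and $\varepsilon=2$ otherwise. Let $R\subset\ZZ^s(2)$ be generated by
\begin{equation}\label{eq:R}
\lambda^{ii}=\varepsilon(d_i-1)e_i\quad(d_i\geq2),\qquad \lambda^{ij}=d_je_i+d_ie_j\quad(i<j).
\end{equation}
Finally, for $\chi\in M$ let $b(\chi)=\sum_{a_i(\chi)\neq0}d_i$ be the number of branch points at which $\chi$ ramifies, and put
\[
\rho=\sum_{\chi\in M,\ b(\chi)\geq3}\frac1{[k(\mu_{\ord\chi}):k]}.
\]
If $k$ contains the $r$-th roots of unity, $\rho$ simply counts the $\chi$ with $b(\chi)\geq3$. Our main result is the following.

\begin{theorem}\label{thm:abelian}
We have $\Pic(\cH)\simeq\Lambda(2)/R$, and for every $n\geq1$
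\[
\Pic(\cH_n)\simeq\ZZ^{\,n+(\rho-1)\binom n2}\oplus\tL(2)/R\oplus B^{\,n-1}.
\]
Here $\tL(2)/R$ is finite, and $B$ is the torsion subgroup of the finitely generated group presented in Proposition~\ref{prop:Q1}. Moreover:
\begin{itemize}
\item If no $\chi\in M$ has $b(\chi)=2$, then $B\simeq\tL(1)/\Lambda$.
\item If $M$ is cyclic, then $B\simeq\tL(1)/\Lambda$, unless $d_i=2$ and $e_i/2\in\Lambda$ for some $i$, in which case $B\simeq\tL(\frac12)/\Lambda$.
\end{itemize}
\end{theorem}

For uniform covers all the torsion comes from $\cH$, but this fails already in degree three. For the complex genus $4$ curves $y^3=f_1f_2^2$ with $\deg f_1=\deg f_2=3$, and $n\geq1$, the theorem gives
\[
\Pic(\cH_n)\simeq\ZZ^{\,n+\binom n2}\oplus\ZZ/2\ZZ\oplus(\ZZ/3\ZZ)^{n+1}.
\]
Uniform covers correspond to $s=1$, $d_1=rd$ and $\Lambda=\tL=\frac1r\ZZ$. We obtain the following.

\begin{corollary}\label{cor:uniform}
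Over any field $k$ of characteristic not dividing $r$, and for all $n\geq0$,
\[
\Pic(\cH_{r,g,n})\simeq\ZZ^{\,n+(\rho-1)\binom n2}\oplus\ZZ/N\ZZ,
\]
where
\[
\rho=\sum_{m\mid r,\ m>1}\frac{\varphi(m)}{[k(\mu_m):k]},\qquad N=\frac\varepsilon2\gcd(2,d)\,r(rd-1).
\]
\end{corollary}

No further characteristic can be allowed. If the characteristic divides $r$, then $y^r=f$ is singular over the zeros of $df$, and the stack is empty. In characteristic $2$ the torsion has half the order appearing in~\eqref{eq:landi}. The same halving for stacks of configurations on $\PP^1$ appears in~\cite{Pla26}. The rank agrees with~\eqref{eq:landi} when $k$ contains the $r$-th roots of unity. This hypothesis is implicit in~\cite{Lan23}, where a generator of $\mu_r$ is chosen, and it is needed: for $r=3$ and $k=\QQ$ the rank is $n$.

Now let $k=\CC$, and let $G$ be any finite group of order $r>1$. Let $c_1,\dots,c_s$ be distinct nontrivial conjugacy classes whose union $c$ generates $G$. Let $\cH$ be a connected component of the stack of connected smooth $G$-covers of curves of genus $0$ with $d_i$ branch points of class $c_i$. Define $\cH_n$, $b$ and $R$ as before. Put
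\[
U=\bigl\langle\,[x],\ x\in c\ \bigm|\ [x][y][x]^{-1}=[xyx^{-1}]\,\bigr\rangle,
\]
a central extension of $G$. If $(t_1,\dots,t_b)$ is a monodromy tuple of a cover in $\cH$, the \emph{lifting invariant} $\iota=[t_1]\cdots[t_b]\in\ker(U\to G)$ depends only on $\cH$. Let $\widetilde G$ be the quotient of $U$ by the central elements $\iota$ and $[x]^{\ord x}$, for $x\in c$.

\begin{theorem}\label{thm:general}
There is a constant $N_0$, depending only on $G$, such that if all $d_i\geq N_0$, then for every $n\geq1$
\[
\Pic(\cH_n)\simeq\ZZ^{\,(|c|-s+1)n+(r-2)\binom n2}\oplus A\oplus B^{\,n-1}.
\]
Here $A$ and $B$ are finite groups independent of $n$, with
\[
B=\Hom\bigl(\ker(\widetilde G\to G),\QQ/\ZZ\bigr),\qquad A\otimes\ZZ[\tfrac1r]\simeq\bigl(\ZZ^s(2)/R\bigr)\otimes\ZZ[\tfrac1r].
\]
\end{theorem}

For instance, let $c$ be the class of transpositions in $S_m$. The Coxeter presentation shows that $\widetilde G=S_m$, so $B=0$, and the rank is $\binom m2n+(m!-2)\binom n2$. For non-abelian $G$ we do not determine the part of $A$ at the primes dividing $r$.

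\subsection*{The general idea.}
Instead of presenting an open part of each $\cH_n$ as a quotient stack, we use the classical description of divisors on a product of curves by correspondences. This expresses $\Pic(\cH_n)$ through three groups that do not depend on $n$: the Picard group of the universal curve, the sections of its relative Picard scheme, and the endomorphisms of its Jacobian.

For abelian covers we put one marked point over $\infty$, as in~\cite{Per22} and~\cite{Lan23}. After also removing the ramification divisor, we are left with open subsets of products of tori and affine spaces, whose units give all the relations.

For general $G$, the information away from $r$ on the universal curve comes from the theorem of Landesman and Levy~\cite{LL25} on the stable homology of Hurwitz spaces. We find $B$ and the endomorphism ring by integral monodromy arguments. The second of these uses mapping classes that push a subsurface, an idea taken from Looijenga~\cite{Loo21}. See~\cite{LLS24} for related results on the Zariski closure of the monodromy.

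\subsection*{The structure of the paper.}
Section~\ref{sec:reduction} contains the arguments common to both theorems. We prove Theorem~\ref{thm:abelian} in Section~\ref{sec:abelian} and Theorem~\ref{thm:general} in Section~\ref{sec:general}. In Section~\ref{sec:generators} we give geometric generators for abelian covers under a mild hypothesis, and show that they can fail to generate without it.

\section{Description of $\Pic(\cH_n)$ in terms of the universal curve}\label{sec:reduction}
In this section $\cH$ is either of the stacks of the introduction. It is smooth and geometrically connected. We write $q\colon\cC\to\cP$ for the universal cover, and $D_i\subset\cP$ for the branch divisors. Thus $\cH_1=\cC$, and $\cH_n$ is the complement of the diagonals $\Delta_{jl}$ in the fibered power $\cC^n$ over $\cH$. We freely use the excision sequence for Picard groups of smooth stacks~\cite[Proposition 1.9]{PTT15}.

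\subsection{The dependence on $n$}
Let $J\to\cH$ be the Jacobian of $\cC$, and let $E$ be its ring of endomorphisms over $\cH$. This is a free abelian group of finite rank. The quotient $E/\ZZ$ is also free, because a rational number that is integral over $\ZZ$ is an integer. For $m\geq0$, let $Q_m$ be the group of $\cH$-morphisms from $\cC^m$ to the relative Picard scheme $\Pic_{\cC/\cH}$.

Let $u\in Q_m$, and choose \'etale locally on $\cH$ a section $o$ of $\cC$. By rigidity and the Albanese property,
\[
u(p_1,\dots,p_m)=u(o,\dots,o)+\sum_j\phi_j(p_j-o)
\]
for unique endomorphisms $\phi_j$. They do not depend on $o$, so they descend to elements of $E$, which we call the \emph{linear parts} of $u$. We get an exact sequence
\begin{equation}\label{eq:linear}
0\longrightarrow Q_0\longrightarrow Q_m\longrightarrow E^m.
\end{equation}
The last map has finite cokernel. Indeed, if $W$ is the reduced ramification divisor and $\delta>0$ is its relative degree, then $\phi(\delta p_j-W)$ has $j$-th linear part $\delta\phi$, and its other linear parts vanish.

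\begin{proposition}\label{prop:reduction}
Let $e$ be the rank of $E$. For every $n\geq1$,
\[
\Pic(\cH_n)\simeq\Pic(\cC)\oplus Q_0^{\,n-1}\oplus\ZZ^{(e-1)\binom n2}.
\]
\end{proposition}
\begin{proof}
For $m\geq1$ the curve $\cC^{m+1}\to\cC^m$ has the section $p_{m+1}=p_1$. Rigidifying line bundles along it gives
\begin{equation}\label{eq:split}
\Pic(\cC^{m+1})=\Pic(\cC^m)\oplus Q_m.
\end{equation}
Hence $\Pic(\cC^n)=\Pic(\cC)\oplus Q_1\oplus\dots\oplus Q_{n-1}$. For each pair $j<l$, take the $j$-th linear part of the component in $Q_{l-1}$. By~\eqref{eq:linear}, this defines a homomorphism $\Pic(\cC^n)\to E^{\binom n2}$ with kernel $\Pic(\cC)\oplus Q_0^{\,n-1}$ and finite cokernel.

The divisor $\Delta_{jl}$ is pulled back from $\cC^l$, and its component in $Q_{l-1}$ is $\cO(p_j)$. The restriction of its class to the section $p_l=p_1$ is $\Delta_{1j}$ if $j>1$, and comes from $\cC$ if $j=1$. Writing $1_{jl}$ for the identity in position $(j,l)$, we find that $\Delta_{1l}\mapsto1_{1l}$ and that $\Delta_{jl}\mapsto1_{jl}+1_{1j}$ for $j>1$. So the diagonals map to a basis of $\ZZ^{\binom n2}\subset E^{\binom n2}$. They are integral divisors, and excision gives an exact sequence
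\[
0\longrightarrow\Pic(\cC)\oplus Q_0^{\,n-1}\longrightarrow\Pic(\cH_n)\longrightarrow(E/\ZZ)^{\binom n2}.
\]
The image of the last map has finite index in a free group of rank $(e-1)\binom n2$. It is therefore free of that rank, and splits off.
\end{proof}

\subsection{The Picard group of $\cC$}
Let $\mathrm{Conf}\subset\mathbb A^b$ be the space of tuples $f=(f_1,\dots,f_s)$ of monic polynomials of degrees $d_i$ whose product is separable. For $i<j$, let $\Phi_{ij}$ be the resultant of $f_i$ and $f_j$. For $d_i\geq2$, let $\Phi_{ii}=\prod_{u<v}(\alpha_u-\alpha_v)^\varepsilon$, where the $\alpha_u$ are the roots of $f_i$. The product of these polynomials cuts out the complement of $\mathrm{Conf}$.

Each $\Phi_{ij}$ is irreducible. Indeed, a factor is a product of differences of roots that is symmetric in the roots of each $f_i$, so all the differences involved occur with the same exponent. It remains to note that the Vandermonde product is symmetric exactly in characteristic $2$.

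The homogenization of $\Phi_{ij}$ is a polynomial in the coefficients of binary forms $f_1,\dots,f_s$, of multidegree $\lambda=\lambda^{ij}$ as in~\eqref{eq:R}. It is a semi-invariant of $\mathrm{GL}_2$ of weight $|\lambda|/2$. Consequently the expression
\[
\eta_{ij}=\Phi_{ij}(f)\,\prod_lf_l^{-\lambda_l}\,(X\,dY-Y\,dX)^{|\lambda|/2}
\]
is independent of the homogeneous coordinates $X,Y$ and of the equations $f_l$ chosen for the divisors $D_l$. It defines a rational section of $\omega_{\cP/\cH}^{|\lambda|/2}$ with divisor $-\sum\lambda_lD_l$. Writing $K$ for the class of $q^*\omega_{\cP/\cH}$, we obtain in $\Pic(\cC)$ the relations
\begin{equation}\label{eq:relations}
\sum_i\lambda_i\,q^*D_i+\frac{|\lambda|}2K=0\qquad(\lambda\in R).
\end{equation}

\begin{construction}
Let $\cC^\circ\subset\cC$ be the complement of the ramification divisor. Let $Z$ parametrize a cover $q\colon C\to P$ in $\cH$, an unramified point $p\in C$, and an isomorphism $(P,q(p))\simeq(\PP^1,\infty)$. Then $Z\to\cC^\circ$ is a torsor under the group $\Aff$ of affine transformations of the line. In particular, $Z$ is smooth and geometrically connected. The branch divisors define a morphism $Z\to\mathrm{Conf}$.
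\end{construction}

\begin{proposition}\label{prop:curve}
Let $\mathcal R$ be $\ZZ$ or $\ZZ[1/r]$. Suppose that $\Pic(Z)\otimes\mathcal R=0$ and that the $\Phi_{ij}$ generate $(\cO^*(Z)/k^*)\otimes\mathcal R$. Then $\Pic(\cC)\otimes\mathcal R$ is generated by $K$ and the irreducible components of the ramification divisor, subject only to the relations~\eqref{eq:relations}.
\end{proposition}
\begin{proof}
An $\Aff$-linearization of $\cO_Z$ is given by a unit on $\Aff\times Z=\Gm\times\mathbb A^1\times Z$ that equals $1$ on $\{1\}\times Z$. Such a unit is a character of $\Aff$. The characters are generated by the action on the cotangent line at $\infty$. Thus $K$ generates the kernel of $\Pic(\cC^\circ)\to\Pic(Z)$, and excision gives the statement on generators.

A relation $D+\kappa K=0$, with $D$ supported on the ramification divisor, comes from a rational section $\sigma$ of $q^*\omega_{\cP/\cH}^\kappa$ with divisor $-D$. On $Z$ this section is a unit of weight $\kappa$ for $\Aff$, while $q^*\eta_{ij}$ becomes $\pm\Phi_{ij}$. By hypothesis there is an integer $u$, invertible in $\mathcal R$, such that the quotient of $\sigma^u$ by a monomial in the $q^*\eta_{ij}$ is constant on $Z$. A nonzero constant has weight zero, so this quotient is a constant function on $\cC$. Hence $u$ times our relation is among the relations~\eqref{eq:relations}.
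\end{proof}

\section{Computation of $\Pic(\cH_n)$ for abelian covers}\label{sec:abelian}
\subsection{Description of $\cH$, and the case $n\leq1$}
We use the description of abelian covers by building data~\cite{Par91}, which for uniform covers is the one in~\cite{AV04}. Let $\TT=\Hom(\Lambda,\Gm)$, a split torus containing $G$. An object of $\cH$ over $S$ consists of:
\begin{itemize}
\item a Brauer--Severi scheme $P\to S$ of relative dimension $1$;
\item a $\TT$-torsor on $P$, that is, a multiplicative family of line bundles $(\cL_\lambda)_{\lambda\in\Lambda}$, with $\cL_\lambda$ of relative degree $|\lambda|$;
\item sections $f_i$ of $\cL_{e_i}$ whose zero schemes $D_i$ are disjoint and \'etale over $S$.
\end{itemize}
The cover $C$ is the spectrum of $\bigoplus_{\lambda\in\Lambda\cap[0,1)^s}\cL_\lambda^{-1}$, with multiplication defined by the $f_i$. Away from the $D_i$, it parametrizes the multiplicative trivializations $(y^\lambda)_{\lambda\in\Lambda}$ of $(\cL_\lambda)$ with $y^{e_i}=f_i$.

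Near $D_i$, write $\Lambda=\Lambda_i\oplus\ZZ\nu$, with $\Lambda_i=\{\lambda\in\Lambda:\lambda_i=0\}$ and $\nu_i=1/m_i$. Locally, $C$ has invertible coordinates $y^\lambda$ for $\lambda\in\Lambda_i$, a further coordinate $y^\nu$, and equations
\begin{equation}\label{eq:local}
y^{e_j}=f_j\quad(j\neq i),\qquad(y^\nu)^{m_i}\,y^{e_i-m_i\nu}=f_i.
\end{equation}
Let $W_i$ be the divisor defined by $y^\nu=0$. It is \'etale over $S$, and $q^*D_i=m_iW_i$. For every $\lambda\in\Lambda$, the rational section $y^\lambda$ of $q^*\cL_\lambda$ has divisor $\sum\lambda_im_iW_i$.

\begin{lemma}\label{lem:coordinates}
The morphism $Z\to\mathrm{Conf}$ is an isomorphism. Let $C_Z$ be the universal curve over $Z$, and let $Y\subset C_Z$ be the complement of the $W_i$ and of the fiber over $\infty$. Then $Y$ is open in
\[
Y'=\mathbb A^1\times\TT\times\mathbb A^{b-s}.
\]
Each $W_i$ is integral, both in $C_Z$ and in $\cC$.
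\end{lemma}
\begin{proof}
The point $p$ trivializes the $\cL_\lambda$ along $\infty=[1:0]$. There are unique isomorphisms $\cL_\lambda\simeq\cO(|\lambda|)$ taking these trivializations to $X^{|\lambda|}$. They turn the $f_i$ into monic polynomials in $x=X/Y$, which proves the first statement.

A point of $Y$ is a triple $(f,x,y)$ with $y\in\TT$ and $y^{e_i}=f_i(x)$. Writing
\begin{equation}\label{eq:taylor}
f_i(x+t)=t^{d_i}+c_{i,1}t^{d_i-1}+\dots+c_{i,d_i-1}t+y^{e_i},
\end{equation}
we see that $(x,y,(c_{i,l}))$ defines an open immersion into $Y'$. By~\eqref{eq:local}, the same coordinates, with the constant term of $f_i(x+t)$ replaced by $0$, identify $W_i\subset C_Z$ with an open subset of $\mathbb A^1\times\Hom(\Lambda_i,\Gm)\times\mathbb A^{b-s}$. So this divisor is integral. It surjects onto the smooth divisor $W_i\subset\cC$, which is therefore integral too.
\end{proof}

\begin{proposition}\label{prop:n01}
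We have $\Pic(\cH)\simeq\Lambda(2)/R$ and $\Pic(\cC)\simeq\ZZ\oplus\tL(2)/R$. The group $\tL(2)/R$ is finite, and $\Pic(\cC)$ is generated by $K$ and the $W_i$.
\end{proposition}
\begin{proof}
For $\cH$ we follow~\cite{AV04}. The automorphism group of $(\PP^1,(\cO(|\lambda|))_\lambda)$ is $\Sigma=(\mathrm{GL}_2\times\TT)/\Gm$. The stack $\cH$ is the quotient by $\Sigma$ of the complement of the hypersurfaces $\Phi_{ij}=0$ in the representation $\bigoplus_iH^0(\cO(d_i))$. Since the determinant has weight $2$ on scalars, restriction to $\TT$ identifies the characters of $\Sigma$ with $\Lambda(2)$. The irreducible polynomial $\Phi_{ij}$ has weight $\lambda^{ij}$, so $\Pic(\cH)\simeq\Lambda(2)/R$.

By Lemma~\ref{lem:coordinates}, Proposition~\ref{prop:curve} applies with $\mathcal R=\ZZ$. Identify $\lambda\in\tL$ with $\sum\lambda_im_iW_i$. Then $\Pic(\cC)$ is the quotient of $\tL\oplus\ZZ K$ by the relations~\eqref{eq:relations}. The relative degree of $\lambda+\kappa K$ is $r(|\lambda|-2\kappa)$. So the classes of degree zero form the group $\tL(2)/R$, and the quotient by this subgroup is $\ZZ$.

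Finally, $R$ spans $\QQ^s$. If some $d_i\geq2$, its span contains $e_i$, and hence every $e_j$. Otherwise $s=b\geq3$, and the vectors $e_i+e_j$ span.
\end{proof}

\subsection{Computation of $Q_1$}
Let $\Div(G)$ be the free abelian group on the closed points of $G$. Equivalently, it is the group of Galois invariants in $\ZZ[G(\bar k)]$. A subscheme $T\subset G$ defines a class $[T]\in\Div(G)$. We map $\Div(G)$ to $Q_1$ by sending $[T]$ to the morphism $p\mapsto\cO(\sum_{g\in T(\bar k)}gp)$. We regard the $W_i$ as elements of $Q_0\subset Q_1$.

\begin{proposition}\label{prop:Q1}
The group $Q_1$ is the quotient of $\bigoplus_i\ZZ W_i\oplus\Div(G)$ by the following relations.
\begin{enumerate}
\item For $\lambda\in\Lambda$, we have $\sum_i\lambda_im_iW_i=|\lambda|\,[G]$.
\item Suppose that $i<j$ and $d_i=d_j=1$. Let $l$ be the largest integer with $\nu=(e_i-e_j)/l\in\Lambda$, and let $\chi\colon G\to\mu_l$ be the character defined by $\nu$. For each closed point $z$ of $\mu_l$, we have
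\[
[\chi^{-1}(z)]=\deg(z)\,\frac{m_j}l\,W_j.
\]
\item Suppose that $d_i=2$ and $\nu=e_i/2\in\Lambda$. Let $\chi\colon G\to\mu_2$ be the character defined by $\nu$. We have $[\chi^{-1}(1)]=[\chi^{-1}(-1)]$.
\end{enumerate}
\end{proposition}
\begin{proof}
The morphism $Z\to\cC$ is smooth and dominant, and $\Pic_{\cC/\cH}$ is separated over $\cH$. So $Q_1$ injects into $\Pic(C_Z)/\Pic(Z)=\Pic(C_Z)$. The fiber of $C_Z$ over $\infty$ is the orbit of $p$, which is isomorphic to $G\times Z$. Since $\Pic(Y)=0$, the group $\Pic(C_Z)$ is generated by the $W_i$ and $\Div(G)$. It therefore equals $Q_1$, and the relations are the divisors of the units of $Y$.

The coordinate ring of $Y'$ is factorial, and $Y'\setminus Y$ is the union of the zero loci of the $\Phi_{ij}$. So the units of $Y$ are generated by constants, the $y^\lambda$, and the prime factors of the $\Phi_{ij}$ on $Y'$. If $\lambda$ defines the character $\chi$, then $y^\lambda/x^{|\lambda|}$ takes the value $\chi(g)$ at $gp$. Thus the $y^\lambda$ give relation (1).

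The $\Phi_{ij}$ themselves are units on $C_Z$, so only those that factor on $Y'$ contribute. They remain squarefree, because $Y'$ is \'etale over the affine space of pairs $(x,f)$. In the notation of~\eqref{eq:taylor}, the zero locus of $\Phi_{ij}$ is the image of the incidence variety that records a common root $t=\alpha$, or a double root if $i=j$. Necessarily $\alpha\neq0$.

If $i=j$ and $d_i\geq3$, the two equations of this variety can be solved for $c_{i,1}$ and $c_{i,2}$, the determinant being $-\alpha^{2d_i-4}$. If $i\neq j$ and, say, $d_j\geq2$, we solve one equation for $c_{j,1}$. We solve the other for $c_{i,1}$ if $d_i\geq2$, and for $\alpha$ if $d_i=1$. In these cases the incidence variety is irreducible, so $\Phi_{ij}$ is prime. Two cases remain.

\textbf{Case $d_i=d_j=1$.} With $\nu$ as in (2), we have $\Phi_{ij}=\pm y^{e_j}((y^\nu)^l-1)$. Since $\nu$ is primitive, $y^\nu$ is a coordinate of $\TT$. The prime factors are thus the $h(y^\nu)$, where $h$ is the minimal polynomial of a closed point $z$ of $\mu_l$. On $C_Z$, the function $(y^\nu)^l-1=f_i/f_j-1$ vanishes to order one over $\infty$ and nowhere else. So the zero divisor of $h(y^\nu)$ is $[\chi^{-1}(z)]$. Its polar divisor is $\deg(z)(m_j/l)W_j$. This is relation (2).

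\textbf{Case $i=j$ and $d_i=2$.} In characteristic $2$ we have $\Phi_{ii}=c_{i,1}$, which is prime; also $e_i/2\notin\Lambda$, since $r$ is odd. Otherwise $\Phi_{ii}=c_{i,1}^2-4y^{e_i}$. This is reducible exactly when $\nu=e_i/2\in\Lambda$, and then its prime factors are $c_{i,1}\pm2y^\nu$. On $C_Z$ both are regular away from $\infty$, and their product is a unit. Since $c_{i,1}=f_i'(x)$ has leading term $2x$, the function $c_{i,1}\pm2y^\nu$ has a simple pole at $gp$ when $\chi(g)=\pm1$. The other factor then has a simple zero there. This is relation (3).
\end{proof}

\subsection{Reconstruction of $\Pic(\cH_n)$}
Let $B$ be the torsion subgroup of $Q_1$.

\begin{lemma}\label{lem:ranks}
We have $Q_0\simeq\ZZ\oplus B$, and $E$ has rank $\rho$.
\end{lemma}
\begin{proof}
By~\eqref{eq:linear}, the torsion subgroup of $Q_0$ is $B$. Since $G$ is abelian, it acts by automorphisms on every object of $\cH$. Hence every $\sigma\in Q_0$ is $G$-invariant on geometric fibers, and there $r\sigma=q^*\mathrm{Nm}_q(\sigma)$. The right side vanishes if $\sigma$ has degree zero. As $K$ has nonzero degree, $Q_0\simeq\ZZ\oplus B$.

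By~\eqref{eq:linear} and Proposition~\ref{prop:Q1}, the image of $\Div(G)$ has finite index in $E$. The algebra $\QQ[G(\bar k)]$ is a product of fields $\QQ(\zeta_m)$, one for each cyclic subgroup $\langle\chi\rangle\subset M$, where $m=\ord\chi$. Consider its action on the first $\ell$-adic cohomology of a geometric fiber. The trivial character does not occur. A character $\chi\neq0$ occurs with multiplicity $b(\chi)-2$, by the Euler characteristic formula for a tame local system on $\PP^1$. So the factors that act nontrivially on the Jacobian are those with $b(\chi)\geq3$.

The Galois group of $k$ acts on $\QQ(\zeta_m)$ through the cyclotomic character. The invariants have dimension $\varphi(m)/[k(\mu_m):k]$. Summing over the factors with $b(\chi)\geq3$ gives $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Propositions~\ref{prop:reduction} and~\ref{prop:n01} and Lemma~\ref{lem:ranks} give everything except the two formulas for $B$.

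Suppose first that no character has $b(\chi)=2$. Then relation (3) of Proposition~\ref{prop:Q1} does not occur. In relation (2) we have $l=1$, so it follows from (1). Since $[G]$ is part of a basis of $\Div(G)$, the group $Q_1$ is the direct sum of a free group and
\[
(\tL\oplus\ZZ[G])/\{\lambda-|\lambda|[G]:\lambda\in\Lambda\},
\]
where $\ZZ[G]$ here denotes the multiples of the class $[G]$. In this quotient the classes of degree zero form the finite group $\tL(1)/\Lambda$, which is therefore $B$.

Now suppose that $M$ is cyclic. Let $\Omega$ be a separable closure of $k(Z)$. Since $\Pic(Z)=0$ and $C_Z$ has a section,
\[
Q_1=\Pic(C_{k(Z)})=\Pic(C_\Omega)^{\mathrm{Gal}(\Omega/k(Z))}.
\]
By the proof of Lemma~\ref{lem:ranks}, $B$ consists of the $G$-invariant classes of degree zero in this group. As $G(\Omega)$ is cyclic, $H^2(G(\Omega),\Omega^*)=\Omega^*/(\Omega^*)^r=0$. So every invariant line bundle on $C_\Omega$ can be linearized, and by Hilbert's Theorem 90 it is represented by an invariant divisor.

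For a branch point $u\in D_i(\Omega)$, put $m_u=m_i$. Up to pullbacks of principal divisors on $\PP^1$, an invariant divisor has the form $\sum_u\lambda_uq^*(u)$ with $\lambda_u\in\frac1{m_u}\ZZ$. The invariant principal divisors are those of the eigenfunctions $y^\lambda h(x)$. Hence
\[
\Pic^0(C_\Omega)^G=\Bigl\{(\lambda_u)\in\bigoplus_u\tfrac1{m_u}\ZZ/\ZZ\ :\ \sum_u\lambda_u=0\Bigr\}\Big/M,
\]
where $\chi\in M$ has the entry $a_i(\chi)$ at every point of $D_i$.

The Galois group acts by permuting the branch points, through the full group $\prod S_{d_i}$. The transposition of $u,v\in D_i$ changes $(\lambda_u)$ by a vector supported on $\{u,v\}$, with entries $\pm(\lambda_u-\lambda_v)$. This vector is a nonzero element of $M$ exactly when $d_i=2$, $e_i/2\in\Lambda$ and $\lambda_u-\lambda_v=\frac12$.

If there is no $i$ with $d_i=2$ and $e_i/2\in\Lambda$, the invariant classes come from the vectors that are constant on each $D_i$, and $B\simeq\tL(1)/\Lambda$. Otherwise there is exactly one such $i$, because $M$ has at most one element of order $2$. For this $D_i=\{u,v\}$ we also allow $\lambda_u-\lambda_v=\frac12$. Forgetting $\lambda_v$ identifies the allowed vectors of sum zero with $\tL(\frac12)/\ZZ^s$, so $B\simeq\tL(\frac12)/\Lambda$.
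\end{proof}

\section{Computation of $\Pic(\cH_n)$ for an arbitrary finite group}\label{sec:general}
We now work in the setting of Theorem~\ref{thm:general}. The variety $Z$ is a component of the Hurwitz space of connected $G$-covers with a marked point over $\infty$. It is the finite covering of $\mathrm{Conf}$ corresponding to a braid orbit $\mathfrak o$ of tuples in $c^b$ that generate $G$ and have product $1$. The morphism $Z\to\cH$ is a composite of fibrations with connected fibers, so $\Gamma=\pi_1(Z)$ surjects onto $\pi_1(\cH)$. We fix a point of $Z$, with cover $C$, and put $V=H_1(C,\ZZ)$.

We use two known results. Both hold for a suitable constant $N_1$ depending only on $G$.
\begin{enumerate}
\item[(CP)] The map $(t_j)\mapsto\prod_j[t_j]$ is a bijection from the set of braid orbits of generating tuples of elements of $c$ with at least $N_1$ entries in each $c_i$, to the set of elements of $U$ whose image in $U^{\mathrm{ab}}=\ZZ^s$ has all coordinates at least $N_1$. This form of the theorem of Conway--Parker and Fried--V\"olklein~\cite{FV91} is due to Ellenberg, Venkatesh and Westerland; see~\cite[Theorem 3.1]{Woo21}.
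\item[(LL)] If all $d_i\geq N_1$, then $H_j(Z,\ZZ[1/r])\to H_j(\mathrm{Conf},\ZZ[1/r])$ is an isomorphism for $j\leq2$. This is a case of~\cite[Theorem 1.4.2]{LL25}.
\end{enumerate}

Let $w$ be a tuple in which each $x\in c$ is listed $\ord(x)$ times consecutively. It generates $G$ and has product $1$. We take $N_0=N_1+4r^2$. By (CP), the orbit $\mathfrak o$ contains a tuple
\begin{equation}\label{eq:tuple}
t=(w,w,w,w,t''),
\end{equation}
where $t''$ generates $G$ and has product $1$. Indeed, it suffices to choose a generating tuple $t''$ with the appropriate invariant in $U$.

\subsection{The universal curve}
\begin{lemma}\label{lem:generalcurve}
We have $\Pic(\cC)\simeq\ZZ^{|c|-s+1}\oplus A$, with $A$ finite and
\[
A\otimes\ZZ[1/r]\simeq(\ZZ^s(2)/R)\otimes\ZZ[1/r].
\]
The homomorphism $\Pic(\cC)\to Q_0$ has finite kernel, and its cokernel has finite exponent.
\end{lemma}
\begin{proof}
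The group $H_1(\mathrm{Conf},\ZZ)$ is free, and the classes of the units $\Phi_{ij}$ form a basis of its dual. Since $\cO^*(Z)/\CC^*$ injects into $H^1(Z,\ZZ)$, (LL) shows that the $\Phi_{ij}$ generate it after inverting $r$.

It also shows that $H^1(Z,\QQ)$ is pure of weight $2$. So a smooth projective compactification of $Z$ has trivial $\Pic^0$. Hence $\Pic(Z)$ injects into $H^2(Z,\ZZ)$, and its rational image lies in weight $2$. But $H^2(Z,\QQ)=H^2(\mathrm{Conf},\QQ)$ embeds in the second cohomology of the complement of the braid arrangement, which is pure of weight $4$. Thus $\Pic(Z)$ lies in the torsion of $H^2(Z,\ZZ)$. This group is isomorphic to the torsion of $H_1(Z,\ZZ)$, so by (LL) it vanishes after inverting $r$. Therefore Proposition~\ref{prop:curve} applies with $\mathcal R=\ZZ[1/r]$, and its proof shows that $\Pic(\cC)$ is finitely generated.

For $x\in c$, let $W_x\subset\cC$ be the locus of ramification points whose canonical inertia generator is $x$. It is finite \'etale over $\cH$, and $q^*D_i=\sum_{x\in c_i}\ord(x)W_x$. We claim that $W_x$ is connected. Place the corresponding branch point at $\infty$, and take a base point in the cover near the ramification point. A point of $W_x$ is then described by a configuration of $b-1$ points and a tuple $t'$ with $(t',x)\in\mathfrak o$. Braid equivalent tuples give points in the same component. All these tuples $t'$ generate $G$ and have invariant $\iota[x]^{-1}$, so by (CP) they form a single orbit. This proves the claim.

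Thus $\Pic(\cC)\otimes\ZZ[1/r]$ is generated by $K$ and the $W_x$, subject to~\eqref{eq:relations}. It is the direct sum of a free module of rank $|c|-s$ and the submodule generated by $K$ and the $q^*D_i$. As in Proposition~\ref{prop:n01}, the latter is $(\ZZ\oplus\ZZ^s(2)/R)\otimes\ZZ[1/r]$. This proves the first statement.

The group $G$ acts on $\cC$ over $\cH$. It fixes $K$ and permutes the $W_x$ by conjugation, so the invariants of $\Pic(\cC)\otimes\QQ$ are the multiples of $K$. A class in the kernel of $\Pic(\cC)\to Q_0$ comes from $\cH$. It is thus invariant and of relative degree zero, hence torsion.

Finally, every $\sigma\in Q_0$ is represented by a line bundle on $\cC\times_\cH W_x$, since this curve over $W_x$ has a section. The norm of that bundle to $\cC$ represents $\deg(W_x/\cH)\,\sigma$.
\end{proof}

\subsection{The torsion sections}
By Poincar\'e duality, the torsion subgroup of $Q_0$ is
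\[
(V\otimes\QQ/\ZZ)^\Gamma\simeq\Hom(V_\Gamma,\QQ/\ZZ),
\]
where $V_\Gamma$ denotes the coinvariants.

\begin{lemma}\label{lem:coinvariants}
We have $V_\Gamma\simeq\ker(\widetilde G\to G)$, and this group is finite.
\end{lemma}
\begin{proof}
With $t$ as in~\eqref{eq:tuple}, consider the orbifold fundamental group
\[
F=\langle\gamma_1,\dots,\gamma_b\mid\gamma_j^{\ord t_j},\ \gamma_1\cdots\gamma_b\rangle.
\]
The homomorphism $\theta\colon F\to G$ with $\theta(\gamma_j)=t_j$ has kernel $\pi_1(C)$. The group $\Gamma$ is the stabilizer of $t$ in the braid group. It acts on $F$ preserving $\theta$, and the induced action on $V=\pi_1(C)^{\mathrm{ab}}$ is the monodromy. This action commutes with $G$. So the kernel of $\pi_1(C)\to V_\Gamma$ is normal in $F$, and the quotient $\overline F$ is an extension of $G$ by $V_\Gamma$. The group $\Gamma$ acts on $\overline F$, fixing $V_\Gamma$.

\textbf{Claim.} Let $(\delta_1,\dots,\delta_b)$ be obtained from $(\gamma_1,\dots,\gamma_b)$ by braid moves. Suppose that $\theta(\delta_j)=\theta(\delta_l)$ with $j<l$. Suppose also that some block of consecutive entries, avoiding the positions $j$ and $l$, maps to a generating set of $G$. Then $\delta_j=\delta_l$ in $\overline F$.

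Using the moves $(\alpha,\beta)\mapsto(\beta,\beta^{-1}\alpha\beta)$, bring $\delta_l$ unchanged to position $j+1$. The block is either unchanged or conjugated as a whole, so it still maps to a generating set. The half twist exchanging the positions $j$ and $j+1$ now belongs to $\Gamma$. It fixes the block and $V_\Gamma$, which together generate $\overline F$. So it acts trivially on $\overline F$. Since it sends $\delta_l$ to $\delta_j$, the claim follows.

By the claim and~\eqref{eq:tuple}, all the $\gamma_j$ with $t_j=x$ have the same image $\hat x\in\overline F$. Given $x,y\in c$, choose $\gamma_j$ over $x$ in the first copy of $w$, and $\gamma_l$ over $y$ in the second. Braid moves within these two copies produce a tuple containing $\gamma_j\gamma_l\gamma_j^{-1}$. Compare this entry with an entry over $xyx^{-1}$ in the third copy, using the fourth copy as the block. The claim gives
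\[
\hat x\,\hat y\,\hat x^{-1}=\widehat{xyx^{-1}}.
\]
So $[x]\mapsto\hat x$ defines a homomorphism $U\to\overline F$. By the relations of $F$, it factors through $\widetilde G$.

Conversely, $\gamma_j\mapsto[t_j]$ defines a homomorphism $F\to\widetilde G$. It is $\Gamma$-invariant, because $x\mapsto[x]$ commutes with braid moves. It sends $\pi_1(C)$ into the abelian group $\ker(\widetilde G\to G)$, so it factors through $\overline F$. The two homomorphisms are mutually inverse and compatible with the maps to $G$, which gives the isomorphism.

The center of $\widetilde G$ has finite index, so its commutator subgroup is finite by Schur's theorem. Its abelianization is finite as well, and hence so is $\widetilde G$.
\end{proof}

\subsection{The endomorphisms of the Jacobian}
\begin{lemma}\label{lem:endomorphisms}
The action of $G$ induces an isomorphism $\ZZ[G]/(\sum_gg)\simeq E$.
\end{lemma}
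\begin{proof}
Every orientation preserving homeomorphism of $C$ that commutes with $G$ defines an element of $\pi_1(\cH)$. Its action on $V$ therefore commutes with $E$.

Take a simple closed curve in the sphere that separates the branch points of $(w,w,w,w)$ from those of $t''$. Its preimage consists of $r$ disjoint curves $\delta_g=g\delta_1$, and they cut $C$ into two connected pieces. Capping off the pieces with discs gives the $G$-covers $C'$ and $C''$ with monodromy $(w,w,w,w)$ and $t''$. Let $V'$ and $V''$ be their first homology groups, and let $L\subset V$ be the span of the $\delta_g$. Then $L^\perp/L=V'\oplus V''$. The $G$-equivariant map
\[
\partial\colon V\to\ZZ[G],\qquad\partial v=\sum_g(v\cdot\delta_g)\,g,
\]
identifies $V/L^\perp$ with the augmentation ideal $I$.

By the Chevalley--Weil formula, a nontrivial irreducible representation $X$ of $G$ occurs in $V'\otimes\CC$ with multiplicity
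\[
4\sum_{x\text{ in }w}\operatorname{codim}X^x-2\dim X.
\]
The subspaces $X^x$ have zero intersection, so this is at least $2\dim X$. Hence no nonzero element of $I$ annihilates $V'$.

We use two kinds of equivariant homeomorphisms. The first is the product $\tau$ of the Dehn twists about the $\delta_g$. It acts by $v\mapsto v+\sum(v\cdot\delta_g)\delta_g$. Pairing with $v$ shows that $\tau-1$ has kernel $L^\perp$, so its image has finite index in $L$. It follows that every $\phi\in E$ preserves $L^\perp$ and $L$. It thus induces endomorphisms $\phi_1$ of $V'\oplus V''$ and $\phi_2$ of $I$.

For the second kind, let $\gamma\in V'$. Represent it by a loop that avoids the ramification points and is based at the center of the disc capping $\delta_1$. Drag the image of this disc in $C'/G$ along the image of the loop, keeping the branch points fixed. This isotopy lifts to $C'$, where it drags the disc capping $\delta_g$ along $g\gamma$. The resulting homeomorphism is the identity on all the discs. It therefore extends, by the identity on the other piece, to an equivariant homeomorphism $P_\gamma$ of $C$. Each crossing of $\delta_g$ by a cycle acquires a copy of $g\gamma$, so
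\[
P_\gamma v-v\equiv\pm(\partial v)\gamma\pmod L,
\]
with a sign depending only on orientation conventions. The same construction applies to $\gamma\in V''$. Since $\phi$ commutes with all the $P_\gamma$, we get
\begin{equation}\label{eq:commute}
\phi_1(a\gamma)=\phi_2(a)\gamma\qquad(a\in I,\ \gamma\in V'\oplus V'').
\end{equation}

For $g\in G$, this gives $\phi_2(ag)\gamma=\phi_1(ag\gamma)=\phi_2(a)g\gamma$ for all $\gamma$. Hence $\phi_2(ag)=\phi_2(a)g$, so $\phi_2$ is an endomorphism of the right module $I$. Since $\mathrm{Ext}^1_{\ZZ[G]}(\ZZ,\ZZ[G])=H^1(G,\ZZ[G])=0$, it is left multiplication by an element of $\ZZ[G]$. That element is unique modulo $\sum_gg$. The group ring acts on $V/L^\perp=I$ by left multiplication, so it remains to show that the ring homomorphism $\phi\mapsto\phi_2$ is injective.

Suppose that $\phi_2=0$. The trivial representation does not occur in $V'\oplus V''$, so~\eqref{eq:commute} gives $\phi_1=0$. Moreover $\phi(\tau-1)=(\tau-1)\phi=0$, so $\phi$ kills $L$. The kernel of $\phi\mapsto\phi_2$ is therefore a two-sided ideal with cube zero. It vanishes, because $E\otimes\QQ$ is semisimple by Poincar\'e reducibility.
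\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Lemmas~\ref{lem:generalcurve} and~\ref{lem:coinvariants} give
\[
\Pic(\cC)\simeq\ZZ^{|c|-s+1}\oplus A,\qquad Q_0\simeq\ZZ^{|c|-s+1}\oplus B.
\]
By Lemma~\ref{lem:endomorphisms}, $E$ has rank $r-1$. We conclude by Proposition~\ref{prop:reduction}.
\end{proof}

\section{Generators of the Picard group}\label{sec:generators}
We return to abelian covers over an arbitrary field in which $r$ is invertible. Let $K^j$ and $W_i^j$ be the pullbacks of $K$ and $W_i$ under the $j$-th projection $\cC^n\to\cC$. For $j<l$ and a closed point $z$ of $G$, let $\mathcal Z^{j,l}_z\subset\cC^n$ be the divisor where $p_l=gp_j$ for some $g\in z(\bar k)$. For $z=1$ it is the diagonal. The others generalize the divisors used in~\cite{Lan23}.

\begin{proposition}\label{prop:generators}
Let $n\geq1$. If $n\leq2$, or if all $d_i\geq2$, then $\Pic(\cH_n)$ is generated by the classes $K^j$, $W^j_i$ and $\mathcal Z^{j,l}_z$ with $z\neq1$.
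\end{proposition}
\begin{proof}
For $n\leq2$ this follows from~\eqref{eq:split} and Propositions~\ref{prop:n01} and~\ref{prop:Q1}.

Suppose that all $d_i\geq2$. We first show that $\Div(G)\to E$ is surjective. Let $Z_2\subset Y$ be the locus $x=0$. It parametrizes covers with a point $p_1$ over $\infty$ and a point $p_2$ over $0$, and it dominates $\cC^2$. Remove from $C_{Z_2}$ the $W_i$ and the fibers over $0$ and $\infty$. Since $x\neq0$ and $d_i\geq2$, the equation $f_i(x)=y^{e_i}$ can be solved for the linear coefficient of $f_i$. So what remains is open in $\Gm\times\TT^2\times\mathbb A^{b-2s}$, and has trivial Picard group. In the same way, each $W_i\subset C_{Z_2}$ is integral.

Hence every element of $Q_2$ is a combination of the $W_i$ and of translates of $p_1$ and $p_2$ by elements of $\Div(G)$. Applying this to $\phi(p_2-p_1)$ for $\phi\in E$, and taking linear parts, proves the surjectivity.

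Now let $u\in Q_m$. After subtracting a combination of the $\mathcal Z^{j,m+1}_z$, its linear parts vanish, so it lies in $Q_0\subset Q_1$. By Proposition~\ref{prop:Q1} it is then a combination of the $W_i^{m+1}$ and the $\mathcal Z_z^{1,m+1}$. We conclude by induction, using~\eqref{eq:split}.
\end{proof}

\begin{remark}
The hypothesis cannot be dropped. Take $k=\CC$, and let $M\subset\mathbb F_2^8$ be the extended Hamming code. Let $a_1,\dots,a_8$ be given by the coordinates, with all $d_i=1$. Let $H\subset G$ be the kernel of the character $(1,\dots,1)$. Then $h\colon C\to X=C/H$ is an \'etale cover of a hyperelliptic curve of genus $3$.

The kernel of $h^*$ on the Jacobian is $S=M/\langle(1,\dots,1)\rangle\subset J(X)[2]$. Since the code is self-dual, $S=S^\perp$ for the Weil pairing. The norm is adjoint to $h^*$, so $\mathrm{Nm}_h(J(C)[2])=S^\perp=S$. Thus $\sum_{g\in H}g=h^*\mathrm{Nm}_h$ kills $J[2]$, and equals $2\phi$ for some $\phi\in E$.

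Every nonzero $\chi$ has $b(\chi)\geq4$, so the kernel of $\QQ[G]\to E\otimes\QQ$ is spanned by $\sum_{g\in G}g$. It follows that $\phi$ is not in the image of $\ZZ[G]$. Consider the map $\Pic(\cC^3)\to Q_2\to E^2$. It sends the diagonals and the classes of Proposition~\ref{prop:generators} to pairs of elements of that image, whereas $\phi(p_2-p_1)$ goes to $(-\phi,\phi)$. So these classes do not generate $\Pic(\cH_3)$, although Theorem~\ref{thm:abelian} still determines the group.
\end{remark}

\end{document}
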